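\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\def\depth{\operatorname{depth}}
\def\supp{\operatorname{supp}}
\def\odd{\operatorname{odd}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\e{{\mathbf e}}
\def\mm{{\mathfrak m}}
\def\A{{\mathcal A}}
\def\V{{\mathcal V}}
\def\Rees{{\mathcal R}}

\begin{document}

\title[Serre's condition for edge rings and Rees algebras]
{Serre's condition $(S_2)$ for edge rings\\ and Rees algebras of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the graphs whose edge ring satisfies Serre's condition
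$(S_2)$, and the graphs whose edge ideal has a Rees algebra satisfying
$(S_2)$. Generalized ear decompositions determine exactly the degrees in
which this Rees algebra differs from its $S_2$-ification. We also
characterize the Cohen--Macaulay rings among the seminormal edge rings.
It follows that the edge ring of every block graph satisfies $(S_2)$, and
that $(S_2)$ does not imply the Cohen--Macaulay property in either class
of rings.
\end{abstract}

\maketitle

\section*{Introduction}

A normal affine semigroup ring is Cohen--Macaulay by a theorem of Hochster
\cite{Ho}. Without normality, the first test for the Cohen--Macaulay
property is Serre's condition $(S_2)$. There are general criteria for both
properties \cite{TH}, \cite{SS}, \cite{Ka}. However, they refer to the
lattice points missing from the semigroup, and these are hard to read off
from the generators.

Let $G$ be a graph with vertex set $V$, and let $R=k[x_i\mid i\in V]$ be a
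polynomial ring over a field $k$. The monomials $x_ix_j$, where $ij$ is an
edge, generate the {\em edge ideal} $I$ and the {\em edge ring} $k[G]$. The
Rees algebra $\Rees(I)=\bigoplus_{t\ge0}I^t$ is again an edge ring. Since
$k[G]$ is the tensor product of the edge rings of the components, and since
bipartite graphs have normal edge rings, the essential case is that of a
connected non-bipartite graph.

For such a graph, Ohsugi and Hibi \cite{OH} and Simis, Vasconcelos and
Villarreal \cite{SVV} proved that $k[G]$ is normal if and only if $G$ does
not have two {\em separated} odd cycles, that is, two disjoint odd cycles
with no edge between them. Normality is the conjunction of $(R_1)$ and
$(S_2)$, and Hibi and Katth\"an \cite{HKa} characterized $(R_1)$. To our
knowledge, only partial results were available for $(S_2)$. Hibi,
Higashitani, Kimura and O'Keefe \cite{HHKO} constructed edge rings of small
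depth from two triangles joined by several paths. Higashitani and Kimura
\cite{HKi} gave a necessary condition for $(S_2)$. Shibu Deepthi \cite{SD}
constructed non-normal edge rings satisfying $(S_2)$. Dinu and Shibu Deepthi
\cite{DS} proved $(S_2)$ for triangular cactus graphs of diameter four and
conjectured it for larger diameters.

In this paper we solve the problem for all graphs. A {\em gate} of $G$ is
either a single vertex, or the closed neighborhood $N[T]$ of a non-empty
independent set $T$ such that the edges meeting $T$ form a connected graph.
A {\em bottleneck} is a family of at least two disjoint gates whose deletion
leaves, possibly among other components, two non-bipartite components that
are both adjacent to every gate of the family. Our main result is the
following.
\medskip

\noindent{\bf Theorem \ref{S2}.}
Let $G$ be connected and non-bipartite. Then $k[G]$ satisfies $(S_2)$ if and
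only if the deletion of every bottleneck leaves a bipartite component.
\medskip

There is a parallel result for the Cohen--Macaulay property. If $k[G]$ is
Cohen--Macaulay, then every bottleneck leaves a bipartite component which is
attached to the gates through only one of its color classes. The converse
holds if $k[G]$ is seminormal, for instance if $G$ does not have three
pairwise separated odd cycles (Theorem \ref{CM}). The converse fails in
general (Example \ref{limit}), and we do not classify the Cohen--Macaulay
edge rings that are not seminormal.

For Rees algebras the criteria become statements on dominating sets. A graph
is {\em strongly non-bipartite} if none of its components is bipartite.
\medskip

\noindent{\bf Corollary \ref{Rees S2}.}
$\Rees(I)$ satisfies $(S_2)$ if and only if, for every independent set $T$
and every component $H$ of $G-N[T]$, each strongly non-bipartite induced
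subgraph which dominates $H$ is connected.
\medskip

\noindent{\bf Example.}
Join a vertex $v$ to one vertex of each of two disjoint triangles $C_1,C_2$.
The triangles dominate this graph, so its Rees algebra does not satisfy
$(S_2)$. Now add a third triangle which meets the graph only in $v$. Then
$C_1\cup C_2$ is no longer dominating. The Rees algebra of the new graph
satisfies $(S_2)$, but it is not Cohen--Macaulay (Example \ref{nine}).
\smallskip

The method comes from the work of Lam and Trung \cite{LT} on the associated
primes of $I^t$, which builds on \cite{MMV} and \cite{HLT}. They read a socle
monomial as a weighting of the vertices and reduce to weightings that are
critical for matchings. Such weightings live on strongly non-bipartite
graphs, which allows them to eliminate the weights. We apply this idea to
the quotient of a Laurent polynomial ring by $k[G]$. The associated primes of
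this module are the monomial primes at which $k[G]$ has depth one, and we
determine all of them. For another recent use of the structure of maximum
matchings in the study of $I^t$, see \cite{HV}.

Section 1 relates weighted matchings to the faces of the cone spanned by the
edges. Section 2 classifies the critical weightings and proves the main
theorem. Section 3 deals with local cohomology and the Cohen--Macaulay
property. Section 4 is devoted to Rees algebras.

All graphs are finite and simple. Unless stated otherwise, $G=(V,E)$ is
connected and non-bipartite in Sections 1--3, and $n=|V|$. We write $G_U$ for
the subgraph induced on $U$, $N(T)$ for the set of neighbors of $T$, and
$N[T]=T\cup N(T)$. Independent sets may be empty. An isolated vertex is a
bipartite component with one empty color class.

\section{Perfect matchings of weighted graphs}

In this section we describe the monomials of $k[G]$ and of its localizations
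by inequalities.

We identify an edge $ij$ with the vector $\e_i+\e_j\in\ZZ^V$. Put $Q=\NN E$
and $L=\ZZ E$, so that $k[G]=k[Q]$. For $a\in\ZZ^V$ and $U\subseteq V$, put
$a(U)=\sum_{i\in U}a_i$ and $|a|=a(V)$. We call $a(U)$ the {\em weight} of
$U$. The following standard fact will be used without further mention. For
$F\subseteq E$, a vector of $\ZZ^V$ lies in $\ZZ F$ if and only if every
non-bipartite component of $(V,F)$ has even weight and the two color classes
of every bipartite component have equal weight. In particular, $L$ consists
of the vectors $a$ with $|a|$ even.

Let
$$D=\{y\in\RR^V\mid y_i+y_j\ge0\text{ for all }ij\in E\}.$$
This is the dual of the cone $\RR_{\ge0}E$, and it is pointed. For $y\in D$,
let $F_y$ be the set of edges $ij$ with $y_i+y_j=0$. The sets $F_y$
correspond to the faces of $\RR_{\ge0}E$, and we call them {\em faces}. The
codimension of a face $F$ is the number of bipartite components of $(V,F)$.
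We put $D_F=\{y\in D\mid F\subseteq F_y\}$.

\begin{Definition}
A {\em pair} $X=(S,T)$ consists of disjoint sets $S,T\subseteq V$ with
$N(T)\subseteq S$. We write $G-X$ for $G-(S\cup T)$. Given $a\in\ZZ^V$, a
component of $G-X$ is {\em odd} or {\em even} according to its weight. We
denote the number of odd components by $\odd_a(X)$ and put
$$\delta_a(X)=\odd_a(X)-a(S)+a(T).$$
\end{Definition}

Note that $\delta_a(X)\equiv|a|\pmod 2$. Let $y_X\in D$ be the vector which
equals $1$ on $S$, $-1$ on $T$, and $0$ elsewhere. Its face $F_X$ consists of
the edges between $S$ and $T$ and the edges of $G-X$.

The next two lemmas hold for every connected graph.

\begin{Lemma}\label{Tutte}
Let $a\in\ZZ^V$ and let $X=(S,T)$ be a pair.\par
{\rm(i)} $a\in Q$ if and only if $\delta_a(Y)\le0$ for all pairs $Y$.\par
{\rm(ii)} Adding an edge $e$ to $a$ lowers $\delta_a(X)$ by $2$ if $e$ lies in
$S$ or joins $S$ to an odd component, and does not change it otherwise. If
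$e\notin F_X$, adding $2e$ lowers $\delta_a(X)$ by at least $2$.\par
{\rm(iii)} Suppose that $a$ is written as a sum of edges and $\delta_a(X)=0$.
Then no summand lies in $S$ or joins $S$ to an even component, and exactly
one summand joins $S$ to each odd component.
\end{Lemma}

\begin{proof}
If $a$ is a sum of edges, then $a(S)-a(T)$ is the number of summands from $S$
to $G-X$ plus twice the number of summands in $S$. At least one summand leaves
each odd component. This proves (iii) and the necessity in (i). Conversely,
the pairs $(\{i\},\emptyset)$ give $a\in\NN^V$. Tutte's theorem on perfect
$b$-matchings \cite[Corollary 31.1a]{Sc} states that such a vector lies in $Q$
if $\delta_a(S',T')\le0$ for all $S'\subseteq V$, where $T'$ is the set of
isolated vertices of $G-S'$. Part (ii) follows from the definition.
\end{proof}

By (i) and (ii), $\delta_a(X)>0$ implies $a\notin Q+\ZZ F_X$.

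As in \cite{LT}, we say that $a$ is {\em factor-critical} on an induced
subgraph $C$ if $a|_C-\e_i$ is a sum of edges of $C$ for every vertex $i$ of
$C$. The following is the part of the Gallai--Edmonds structure theorem that
we need.

\begin{Lemma}\label{Gallai}
Suppose that $|a|$ is even and $a\notin Q$. Then there is a pair $X$ with
$\delta_a(X)\ge2$ such that every odd component $C$ of $G-X$ is non-bipartite
and $a$ is factor-critical on $C$.
\end{Lemma}

\begin{proof}
Choose $X=(S,T)$ with $\delta_a(X)\ge2$ and $S\cup T$ maximal. Let $C$ be an
odd component. If $C$ is a single vertex $i$, we can add $i$ to $T$ if
$a_i>0$, and to $S$ if $a_i<0$, without lowering $\delta_a$. Hence $C$ has at
least two vertices.

Suppose that $a|_C-\e_i$ is not a sum of edges of $C$. By Lemma \ref{Tutte},
$C$ has a pair $Y\ne(\emptyset,\emptyset)$ with $\delta_{a|_C-\e_i}(Y)\ge2$.
Then $\delta_{a|_C}(Y)\ge1$, and the componentwise union satisfies
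$$\delta_a(X\cup Y)=\delta_a(X)-1+\delta_{a|_C}(Y)\ge2.$$
This contradicts maximality. Thus $a$ is factor-critical on $C$. If $C$ were
bipartite, each color class would weigh one more than the other.
\end{proof}

From now on we regard gates as pairs.

\begin{Definition}
A {\em gate} is a pair $B=(S,T)\ne(\emptyset,\emptyset)$ such that the graph
on $S\cup T$ formed by the edges between $S$ and $T$ is connected. We also
write $B$ for the set $S\cup T$.
\end{Definition}

Every pair is uniquely a union of disjoint gates. Given a face $F$, we call a
component of $(V,F)$ {\em free} if it is bipartite and its color classes can
be named $S,T$ so that $N(T)\subseteq S$ in $G$. This naming is unique because
$G$ is connected and non-bipartite. A free component $B$ is a gate, and
$y_B\in D_F$.

\begin{Lemma}\label{free}
The support of every non-zero $y\in D_F$ contains a free component of $(V,F)$.
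\end{Lemma}

\begin{proof}
Choose $z\in D$ with $F_z=F$. Let $M$ be the set of vertices where $|y_i|$ is
largest, and let $s_i$ be the sign of $y_i$. Choose $i\in M$ such that
$\lambda=s_iz_i$ is largest, and let $B$ be the component of $(V,F)$
containing $i$. Along an edge of $F$, both $y$ and $z$ are multiplied by $-1$.
Hence $B\subseteq M$, the sets $S,T$ on which $y|_B$ is positive and negative
are color classes of $B$, and $s_jz_j=\lambda$ for all $j\in B$.

Let $u$ be a neighbor in $G$ of a vertex $j\in T$. Since $y_u\ge-y_j$, we have
$u\in M$ and $s_u=1$. Therefore $\lambda\ge z_u\ge-z_j=\lambda$. This gives
$uj\in F$, so $u\in S$.
\end{proof}

The first assertion below is due to Ohsugi and Hibi \cite{OH}.

\begin{Proposition}\label{facet}
The facets are the faces $F_B$, where $B$ is a gate and $G-B$ is strongly
non-bipartite, possibly empty. For such a gate and $a\in L$, we have
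$a\in Q+\ZZ F_B$ if and only if $\delta_a(B)\le0$.
\end{Proposition}

\begin{proof}
The faces listed have codimension one. Conversely, if $F$ is a facet, the
only bipartite component $B$ of $(V,F)$ is free by Lemma \ref{free}. Then
$y_B$ spans the ray $D_F$, so $F=F_B$, and $G-B$ has no bipartite component.

It remains to show that $\delta_a(B)\le0$ is sufficient. Let $B=(S,T)$. For
each odd component, subtract from $a$ an edge joining it to $S$. All components
are now even, and the weight of $S$ exceeds that of $T$ by the even number
$-\delta_a(B)\ge0$. We remove this excess by subtracting a multiple of an edge
in $S$ or an even multiple of an edge from $S$ to $G-B$. The result lies in
$\ZZ F_B$.
\end{proof}

\section{Critical weightings}

The aim of this section is to prove the main theorem. Put
$$Q'=\bigcap_{F\text{ a facet}}(Q+\ZZ F)\subseteq L\cap\RR_{\ge0}E.$$
The ring $k[Q']$ is the $S_2$-ification of $k[G]$. In particular, $k[G]$
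satisfies $(S_2)$ if and only if $Q=Q'$ \cite{SS}. For a face $F$, let $P_F$
be the prime ideal of $k[G]$ generated by the edges outside $F$.

\begin{Definition}
A vector $a\in L$ is {\em critical} for a face $F$ if $a\notin Q+\ZZ F$ and
$a+e\in Q$ for all $e\in E\setminus F$.
\end{Definition}

This means that $P_F$ is the annihilator of $x^a$ in $k[L]/k[G]$. Since this
module is $L$-graded, all its associated primes arise in this way. They are
the monomial primes at which $k[G]$ has depth one. The next lemma extracts the
combinatorial content of such a socle condition.

\begin{Lemma}\label{socle}
Let $a\in L$ and $E_0,E_1\subseteq E$ with $E_1\ne\emptyset$. Suppose that
$(a+\NN E_0)\cap Q=\emptyset$ and $a+e\in Q$ for all $e\in E_1$. After
replacing $a$ by $a+2\sum_{e\in E_0}e$, there is a pair $X=(S,T)$ as in Lemma
\ref{Gallai} such that $\delta_a(X)=2$, $E_0\subseteq F_X$, and every edge of
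$E_1$ lies in $S$ or joins $S$ to an odd component.
\end{Lemma}

\begin{proof}
We use Lemma \ref{Tutte}(ii). Since $E_1\ne\emptyset$, we have $\delta_a\le2$
on all pairs before the replacement. After it, every pair $X$ with
$\delta_a(X)\ge2$ therefore satisfies $\delta_a(X)=2$ and $E_0\subseteq F_X$.
The hypotheses still hold for the new vector, so Lemma \ref{Gallai} applies,
and every edge of $E_1$ must lower $\delta_a(X)$.
\end{proof}

Every facet has a critical vector. The other faces that have one are described
as follows.

\begin{Theorem}\label{critical}
A face $F$ of codimension $r\ge2$ has a critical vector if and only if
$F=F_X$, where $X$ is a union of disjoint gates $B_1,\dots,B_r$ with the
following properties:\par
{\rm(i)} all components $C_1,\dots,C_p$ of $G-X$ are non-bipartite;\par
{\rm(ii)} there is $b\in\NN^r$ with $b_1+\dots+b_r=p-2$ and
$$\sum_{i\in J}b_i\le c(J)-2\quad
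\text{for all }\ \emptyset\ne J\subseteq\{1,\dots,r\},$$
where $c(J)$ is the number of components $C_j$ adjacent to
$\bigcup_{i\in J}B_i$.
\end{Theorem}

\begin{proof}
Let $a$ be critical for $F$. Apply Lemma \ref{socle} with $E_0=F$ and
$E_1=E\setminus F$. The new vector $a$ is still critical, and we obtain a pair
$X=(S,T)$ with $F=F_X$ and $\delta_a(X)=2$. In particular $S\ne\emptyset$.
Each component of $G-X$ is joined to $S$ by an edge, and this edge belongs to
$E_1$. Hence all components $C_1,\dots,C_p$ are odd, and therefore
non-bipartite. Since $F$ has codimension $r$, the pair $X$ consists of $r$
gates $B_i=(S_i,T_i)$.

Put $b_i=a(S_i)-a(T_i)$. Then $\sum b_i=p-2$. Every facet contains an edge
$e\notin F$, and $a=(a+e)-e$. Thus $a\in Q'\subseteq\RR_{\ge0}E$, which gives
$b_i=y_{B_i}\cdot a\ge0$.

For $e\notin F$, write $a+e$ as a sum of edges. Since $\delta_{a+e}(X)=0$,
Lemma \ref{Tutte}(iii) shows that exactly $b_i+|e\cap S_i|$ summands leave
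$B_i$. Taken over all $i$, these summands end in distinct components, all of
which are odd for $a+e$. Taking for $e$ any edge that leaves $B_i$, we see
that $B_i$ is adjacent to some $C_j$. Now let $i\in J$ and let $e$ join $B_i$
to $C_j$. Then $C_j$ is even for $a+e$, so
$\sum_{h\in J}b_h+1\le c(J)-1$. This proves (ii).

Conversely, assume (i) and (ii). Let $a$ have weight $b_i$ on one vertex of
each $S_i$, weight $1$ on one vertex of each $C_j$, and weight $0$ elsewhere.
Then $a\in L$ and $\delta_a(X)=2$, so $a\notin Q+\ZZ F$. Let $e\notin F$. We
claim that the components which are odd for $a+e$ can be distributed among
adjacent gates so that $B_i$ receives $b_i+|e\cap S_i|$ of them.

If $e$ lies in $S$, there are $p$ such components, the total demand is $p$,
and the demand of $J$ is at most $c(J)$. If $e$ meets $C_j$, only $C_j$ is
excluded, the total demand is $p-1$, and the demand of $J$ is at most
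$c(J)-1$. The claim follows from Hall's theorem.

For each of these components, subtract from $a+e$ an edge joining it to its
gate. The result lies in $\ZZ F$. Hence $a+e\in Q+\ZZ F$ for all $e\notin F$.
Adding a suitable element of $\NN F$ to $a$ gives a critical vector.
\end{proof}

To decide whether such a face exists, one can dispense with the vector $b$.

\begin{Definition}
A {\em bottleneck} is a union $X$ of $r\ge2$ disjoint gates such that $G-X$
has two non-bipartite components which are both adjacent to each of the $r$
gates.
\end{Definition}

\begin{Theorem}\label{S2}
The ring $k[G]$ satisfies $(S_2)$ if and only if $G-X$ has a bipartite
component for every bottleneck $X$.
\end{Theorem}

\begin{proof}
Suppose that $Q\ne Q'$. An associated prime of $k[Q']/k[Q]$ yields a vector
$a\in Q'$ which is critical for a face $F$. By the definition of $Q'$, this
face has codimension $r\ge2$. With the notation of Theorem \ref{critical},
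consider the bipartite graph whose nodes are the $B_i$ and the $C_j$, with the
adjacencies of $G$. It has $p+r$ nodes and at least
$$\sum_{i=1}^r(b_i+2)=p+2r-2\ge p+r$$
edges, so it contains a cycle. Let $C,C'$ be two of the components on this
cycle.

Choose a minimal subfamily of the gates whose deletion separates $C$ from
$C'$, and let $X'$ be its union. The subfamily meets both arcs of the cycle,
so it has at least two members. By minimality, each member is adjacent to the
two components of $G-X'$ containing $C$ and $C'$. Every $B_i$ is adjacent to
some $C_j$, so every component of $G-X'$ contains some $C_j$. Thus $X'$ is a
bottleneck and $G-X'$ has no bipartite component.

Conversely, let $X=B_1\cup\dots\cup B_r$ be a bottleneck such that $G-X$ has
no bipartite component. Choose vertices $u,u'$ in two different components
adjacent to all the gates. Put $F=F_X$ and
$$a=\e_u+\e_{u'}+m\sum_{e\in F}e,\qquad m\gg0.$$
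Then $\delta_a(X)=2$, so $a\notin Q$. We show that $a\in Q'$ by Proposition
\ref{facet}. If a facet $F_B$ does not contain $F$, then
$\delta_a(B)\le n-y_B\cdot a\le0$ for large $m$.

Every $y\in D_F$ vanishes on the non-bipartite components of $G-X$. Hence
$y=\sum\lambda_iy_{B_i}$, and $\lambda_i\ge0$ because $B_i$ is adjacent to
$G-X$. The facets containing $F$ are therefore $F_{B_1},\dots,F_{B_r}$. Since
$r\ge2$, the vertices $u,u'$ lie in the same component of $G-B_i$, and
$\delta_a(B_i)=0$. Thus $a\in Q'\setminus Q$.
\end{proof}

A {\em block graph} is a connected graph whose blocks are complete. The
triangular cactus graphs of \cite{DS} are those whose blocks are triangles.

\begin{Corollary}
The edge ring of every block graph satisfies $(S_2)$. In particular, this
holds for triangular cactus graphs of any diameter.
\end{Corollary}

\begin{proof}
We may assume that the graph is non-bipartite. Two gates of a bottleneck and
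two components adjacent to both of them contain a cycle meeting both
components. This cycle lies in a block, so its vertices are pairwise adjacent.
That is impossible, and hence there is no bottleneck.
\end{proof}

\section{Cohen--Macaulay edge rings}

In this section we show that bottlenecks also govern the local cohomology of
seminormal edge rings.

Let $\mm$ be the maximal monomial ideal of $k[G]$. For $a\in L$, put
$$Y_a=\{y\in D\setminus\{0\}\mid a\in Q+\ZZ F_y\}/\RR_{>0}.$$
This is a subcomplex of a cross-section of $D$. The local cohomology of
$k[G]$ is computed by a complex whose $i$-th term is the direct sum of the
rings $k[Q+\ZZ F]$ over the faces of dimension $i$ \cite[Theorem 6.2.5]{BH}.
In degree $a$ this is the augmented cellular chain complex of $Y_a$. Hence
\begin{equation}\label{Ishida}
H^i_\mm(k[G])_a\cong\widetilde H_{n-1-i}(Y_a;k).
\end{equation}
Thus $k[G]$ is Cohen--Macaulay if and only if $\widetilde H_j(Y_a;k)=0$ for
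all $a\in L$ and $j\ge0$.

Let $F^\circ$ denote the set of real combinations of all edges of a face $F$
with positive coefficients. We need two results on seminormality. First,
$k[G]$ is seminormal if and only if $\ZZ F\cap F^\circ\subseteq Q$ for every
face $F$ \cite{RR}. Second, if $k[G]$ is seminormal and
$H^i_\mm(k[G])_a\ne0$, then $-a\in\RR_{\ge0}E$ \cite[Theorem 4.3]{BLR}.

\begin{Lemma}\label{seminormal}
If $G$ does not have three pairwise separated odd cycles, then $k[G]$ is
seminormal.
\end{Lemma}

\begin{proof}
Let $a\in\ZZ F\cap F^\circ$ and let $C$ be a component of $(V,F)$. We must show
that $a|_C$ is a sum of edges. If $C$ is bipartite, this follows from the
total unimodularity of its incidence matrix.

Otherwise, a vector $y$ with $F=F_y$ vanishes on $C$, so $C$ is an induced
subgraph of $G$. If $a|_C$ is not a sum of edges, Lemma \ref{Gallai} gives a
pair $X=(S,T)\ne(\emptyset,\emptyset)$ of $C$ with $\delta_{a|_C}(X)\ge2$ whose
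odd components are non-bipartite. There are at most two of them. Moreover
$a(S)-a(T)>0$, because $a|_C$ is a positive combination of all edges of the
connected non-bipartite graph $C$. Hence $\delta_{a|_C}(X)<2$, a contradiction.
\end{proof}

In the degrees that matter for seminormal rings, $Y_a$ can be replaced by a
simplicial complex on gates. For a set $\sigma$ of gates, we write $G-\sigma$
for the graph obtained by deleting all of them.

\begin{Proposition}\label{retract}
Let $a\in L$ with $-a\in F^\circ$. Let $\Delta_a$ be the collection of the sets
$\sigma$ of free components of $(V,F)$ such that all components of $G-\sigma$
are even. Then $\Delta_a$ is a simplicial complex which is homotopy equivalent
to $Y_a$.
\end{Proposition}

\begin{proof}
If $a\in Q+\ZZ F_y$, then $y\cdot a\ge0$. Since $-a\in F^\circ$, this forces
$y\cdot a=0$, $y\in D_F$ and $a\in\ZZ F_y$.

The color classes of each bipartite component of $(V,F)$ have equal weight.
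For $y\in D_F$, the same then holds for the bipartite components of $(V,F_y)$.
The components of $(V,F_y)$ meeting $\supp(y)$ are bipartite, and the others
are the components of $G-\supp(y)$. Therefore $Y_a$ consists of the classes of
those $y\in D_F\setminus\{0\}$ for which all components of $G-\supp(y)$ are
even.

The support of an element of $D_F$ is a union of bipartite components of
$(V,F)$, and these are connected and even. Hence the above condition passes to
elements of $D_F$ with smaller support. In particular, $\Delta_a$ is a
simplicial complex. We embed it in $Y_a$ by sending a vertex $B$ to $y_B$.

For $y$ representing a point of $Y_a$, put
$$\pi(y)=\sum_{B\text{ free}}|y|_B\,y_B,$$
where $|y|_B$ is the common absolute value of $y$ on $B$. By Lemma \ref{free},
$\pi(y)\ne0$. The segment from $y$ to $\pi(y)$ lies in $D_F\setminus\{0\}$,
since $D$ is pointed, and its points have support in $\supp(y)$. These
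segments give a deformation retraction of $Y_a$ onto $\Delta_a$.
\end{proof}

We call a bipartite component of $G-X$ {\em one-sided} if one of its color
classes, possibly the empty one, has no neighbor in $X$.

\begin{Theorem}\label{CM}
Consider the following conditions:\par
{\rm(i)} $k[G]$ is Cohen--Macaulay;\par
{\rm(ii)} $G-X$ has a one-sided bipartite component for every bottleneck $X$.
\par\noindent
Then {\rm(i)} implies {\rm(ii)}. If $k[G]$ is seminormal, in particular if $G$
does not have three pairwise separated odd cycles, then the two conditions are
equivalent over every field.
\end{Theorem}

\begin{proof}
Let $X=B_1\cup\dots\cup B_r$ be a bottleneck violating (ii), and put $F=F_X$.
The free components of $(V,F)$ are exactly $B_1,\dots,B_r$. Choose $u,u'$ in
two different non-bipartite components of $G-X$ adjacent to all the gates, and
put
$$a=\e_u+\e_{u'}-m\sum_{e\in F}e,\qquad m\gg0.$$
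Since $\e_u$ and $\e_{u'}$ lie in the real span of $F$, we have
$-a\in F^\circ$. A set $\sigma$ belongs to $\Delta_a$ if and only if $u,u'$ are
connected in $G-\sigma$. Thus $\Delta_a$ is the boundary of a simplex with $r$
vertices. By \eqref{Ishida} and Proposition \ref{retract},
$\depth k[G]\le n-r+1<n$.

Conversely, suppose that $k[G]$ is seminormal and not Cohen--Macaulay. Then
there are a face $F$ and $a\in L$ with $-a\in F^\circ$ such that
$\widetilde H_j(\Delta_a;k)\ne0$ for some $j\ge0$. Hence
$\V=\{B\mid\{B\}\in\Delta_a\}$ is non-empty and $\Delta_a$ is not a cone. Call
the odd components of $(V,F)$ {\em terminals}. They are non-bipartite. If
$\sigma$ is a set of free components, a component of $G-\sigma$ is odd if and
only if it contains an odd number of terminals.

Since $\V\notin\Delta_a$, the graph $G-\V$ has an odd component $K_1$. Let
$\A_1$ be the set of members of $\V$ adjacent to $K_1$. Then $K_1$ is a
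component of $G-\A_1$. The total weight of this graph is even, so it has a
second odd component $K_2$. Let $\A$ be the set of members of $\A_1$ adjacent
to $K_2$. Then $K_2$ is a component of $G-\A$, so $\A\notin\Delta_a$. As
$\A\subseteq\V$, this gives $|\A|\ge2$. Both $K_1$ and $K_2$ contain a terminal
and are adjacent to every member of $\A$. Hence the union of $\A$ is a
bottleneck.

Suppose that $G-\A$ has a one-sided bipartite component $K$. Its color classes
form a gate with $y_K\in D_F$. By Lemma \ref{free}, $K$ contains a free
component $B$ of $(V,F)$. Note that $K$ is disjoint from $K_1$ and from all
terminals.

Let $\sigma\in\Delta_a$. A path in $G-\sigma$ between two terminals can enter
and leave $K$ only through gates in $\A\setminus\sigma$. These gates are
connected and adjacent to $K_1$, and $K_1$ is a connected subgraph of
$G-\sigma$. So the path can be rerouted through $K_1$ to avoid $K$. Thus
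deleting $B$ from $G-\sigma$ does not change which terminals are connected,
and $\sigma\cup\{B\}\in\Delta_a$. This makes $\Delta_a$ a cone, a
contradiction. Therefore the union of $\A$ violates (ii).
\end{proof}

\section{Rees algebras of edge ideals}

In this section $G$ is any graph with at least one edge. We first determine
the degrees in which $\Rees(I)$ differs from its $S_2$-ification.

Let $G^*$ be obtained from $G$ by adding a vertex $w$ adjacent to all others.
It is connected and non-bipartite, and $Q,Q',\delta$ now refer to $G^*$. We
identify $\Rees(I)$ with $k[G^*]$ by sending $x^a\in I^t$ to the vector
$(a,|a|-2t)$, whose last entry is the weight of $w$. The $S_2$-ification is
then $\bigoplus_{t\ge0}J_t$, where $J_t\supseteq I^t$ is the ideal of $R$
spanned by the monomials $x^a$ with $(a,|a|-2t)\in Q'$.

Neighborhoods are taken in $G$. The gates of $G^*$ are the single vertices of
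$G$, the pair $(V,\{w\})$, and the pairs $B_T=(N(T)\cup\{w\},T)$, where $T$ is
an independent set of $G$. Put
$$\beta_T(a)=a(N(T))+\sum_C\lfloor a(C)/2\rfloor,$$
where $C$ runs over the components of $G-N[T]$. For the vector $(a,|a|-2t)$
with $a\in\NN^V$ and $t\ge0$, we have $\delta\le0$ on the first two kinds of
gates, and $\delta(B_T)=2(t-\beta_T(a))$. By Proposition \ref{facet},
\begin{equation}\label{hull}
x^a\in J_t\iff
\beta_T(a)\ge t\text{ whenever $G-N[T]$ is strongly non-bipartite}.
\end{equation}
Let $\nu(a)$ be the largest $t$ with $x^a\in I^t$. This is the matching number
of the weighted graph. By Lemma \ref{Tutte}, $\nu(a)\le\beta_T(a)$ for all $T$.

We recall an invariant from \cite{LT}. A connected non-bipartite graph can be
explored by starting with an odd cycle and repeatedly attaching a path, a
cycle, or an edge traversed twice, which meets the earlier part exactly in its
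ends, until all vertices are reached. This is an {\em odd-beginning
generalized ear decomposition}. For a strongly non-bipartite graph $\Gamma$
with $h$ components, let $\varphi^*(\Gamma)$ be the least total number of ears
of even length in such decompositions of the components, and put
$$\mu^*(\Gamma)=(\varphi^*(\Gamma)+|V(\Gamma)|-h)/2.$$

\begin{Theorem}[{\cite[Theorem 3.5 and Corollary 2.7]{LT}}]\label{LT}
Suppose that $G_U$ has no isolated vertex. There is $c\in\NN^V$ with support
$U$ and $\nu(c-\e_i)=\nu(c)=s$ for all $i\in U$ if and only if $G_U$ is
strongly non-bipartite and $\mu^*(G_U)\le s$. For such a vector, $|c|-2s$ is
the number of components of $G_U$.
\end{Theorem}

A set $U\subseteq V(H)$ {\em dominates} a graph $H$ if every other vertex of
$H$ has a neighbor in $U$.

\begin{Theorem}\label{degree}
Let $t\ge1$. Then $J_t\ne I^t$ if and only if there are an independent set
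$T$, a component $H$ of $G-N[T]$, and a dominating set $U$ of $H$ such that
$G_U$ is disconnected and strongly non-bipartite with $\mu^*(G_U)<t$.
\end{Theorem}

\begin{proof}
Suppose that $T,H,U$ are given. By adding to $T$ maximal independent sets of
the other components, we may assume that $H=G-N[T]$. Choose $c$ as in Theorem
\ref{LT} with $s=t-1$, and put $a=c+2t\sum_{i\in T}\e_i$. No vertex of $T$ has
a neighbor in the support of $a$. Hence $\nu(a)=t-1$ and $x^a\notin I^t$.

We check that $\beta_{T'}(a)\ge t$ for every independent set $T'$. If
$T\not\subseteq T'$, a vertex of $T\setminus T'$ already contributes at least
$t$. If $T'=T$, then $\beta_T(a)=\lfloor|c|/2\rfloor\ge t$ because $G_U$ is
disconnected. If $T'\supsetneq T$, then $T'$ contains a vertex of $H$. This
vertex has a neighbor $i\in U$, since $U$ dominates $H$ and $G_U$ has no
isolated vertex. Then
$$\beta_{T'}(a)\ge\beta_{T'}(c-\e_i)+1\ge\nu(c-\e_i)+1=t.$$
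By \eqref{hull}, $x^a\in J_t$.

Conversely, suppose that $J_t\ne I^t$. Choose $x^a\in J_t$ such that
$I^t:x^a$ is a prime ideal, say $(x_i\mid i\notin T)$ with $T\subsetneq V$.
Apply Lemma \ref{socle} to $(a,|a|-2t)$ with
$$E_0=\{wi\mid i\in T\},\qquad E_1=\{wi\mid i\in V\setminus T\}.$$
This multiplies $x^a$ by $\prod_{i\in T}x_i^2$ and gives a pair $X=(S_X,T_X)$
with $\delta(X)=2$. Our vector lies in $Q'$, so the weight of $S_X$ is at
least that of $T_X$. Hence $G^*-X$ has at least two components, which forces
$w\in S_X$. The conclusions on $E_0$ and $E_1$ now show that $T_X=T$ and that
all components $C_1,\dots,C_p$ of $G^*-X$ are odd. They are non-bipartite, and
$a$ is factor-critical on each of them.

Let $A=S_X\setminus(N(T)\cup\{w\})$. Then $G-N[T]$ consists of $A$ and the
$C_j$. For $v\in A$, add the edge $wv$ to our vector and apply Lemma
\ref{Tutte}(iii). It follows that $v$ is adjacent to at least $a_v+1$ of the
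$C_j$. In particular, their union dominates $G-N[T]$.

Suppose that each component of $G-N[T]$ contains only one $C_j$. Then $a_v=0$
for all $v\in A$, and $\delta(B_T)=\delta(X)=2$. This contradicts
\eqref{hull}. So some component $H$ contains at least two of the $C_j$. Let
$U$ be the union of those contained in $H$, and let $c=a|_U$. Since $c$ is
factor-critical on each component of $G_U$, we have $\nu(c-\e_i)=\nu(c)$ for
all $i\in U$. Theorem \ref{LT} gives $\mu^*(G_U)\le\nu(c)\le\nu(a)<t$.
\end{proof}

In particular, $J_t\ne I^t$ implies $J_{t+1}\ne I^{t+1}$. Letting $t$ vary, we
obtain the criterion stated in the introduction.

\begin{Corollary}\label{Rees S2}
$\Rees(I)$ satisfies $(S_2)$ if and only if, for every independent set $T$ and
every component $H$ of $G-N[T]$, each strongly non-bipartite induced subgraph
which dominates $H$ is connected.
\end{Corollary}

Theorem \ref{CM} has a similar translation.

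\begin{Corollary}\label{Rees CM}
Suppose that $\Rees(I)$ is Cohen--Macaulay. Then, for every independent set
$T$, every component $H$ of $G-N[T]$, and every dominating set $U$ of $H$ such
that $G_U$ has no isolated vertex, $G_U$ has at most one non-bipartite
component. The converse holds if $G$ does not have three pairwise separated
odd cycles.
\end{Corollary}

\begin{proof}
A cycle through $w$ is not separated from any other cycle. Hence it suffices
to show that the stated condition is equivalent to Theorem \ref{CM}(ii) for
$G^*$. A bottleneck $X$ of $G^*$ must contain $w$. So it consists of a gate
$B_T$ and a non-empty set $A$ of single vertices, each adjacent to two fixed
non-bipartite components of $G-N[T]-A$. Since every vertex is adjacent to $w$,
a bipartite component of $G^*-X$ is one-sided if and only if it is a single
vertex.

If $X$ violates (ii), let $H$ be the component of $G-N[T]$ containing $A$.
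Then $U=V(H)\setminus A$ violates the stated condition.

Conversely, let $T,H,U$ violate it, and let $C,C'$ be two non-bipartite
components of $G_U$. As before, we may assume that $H=G-N[T]$. Enlarge $U$ to a
maximal subset of $V(H)$ for which $C,C'$ lie in different components. This
creates no isolated vertex because $U$ was dominating. The set
$A=V(H)\setminus U$ is non-empty since $H$ is connected. By maximality, each of
its vertices is adjacent to the components containing $C$ and $C'$. Thus $B_T$
and $A$ form a bottleneck violating (ii).
\end{proof}

The first of the following examples separates $(S_2)$ from the Cohen--Macaulay
property. The second shows that the converse statements in Theorem \ref{CM} and
Corollary \ref{Rees CM} need a hypothesis.

\begin{Example}\label{nine}
Let $G$ consist of three disjoint triangles $C_1$, $C_2$, $\{v,u_1,u_2\}$ and
one edge from $v$ to each of $C_1,C_2$. The only separated odd cycles are $C_1$
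and $C_2$.

Suppose that $T,H,U$ violate the condition of Corollary \ref{Rees S2}. Then
$U=V(C_1)\cup V(C_2)$. Since $H$ is connected, it contains $v$, which forces
$T=\emptyset$ and $H=G$. But $U$ does not dominate $G$. Hence $\Rees(I)$
satisfies $(S_2)$.

On the other hand, $V\setminus\{v\}$ dominates $G$ and induces two triangles
and an edge. By Corollary \ref{Rees CM}, the ring $\Rees(I)=k[G^*]$ is not
Cohen--Macaulay over any field.
\end{Example}

\begin{Example}\label{limit}
Take three disjoint triangles with marked vertices $c_1,c_2,c_3$. Add two
vertices $v,v'$, each adjacent to $c_1,c_2,c_3$, and two pendant edges $vu$ and
$v'u'$. The triangles are the only odd cycles of the resulting graph $G$.

A component $H$ of $G-N[T]$ containing two triangles contains $v$ or $v'$, say
$v$, and then also $u$. A dominating set of $H$ without isolated vertices must
contain $v$, so all its triangles lie in one component. Thus $G$ satisfies the
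condition of Corollary \ref{Rees CM}.

Let $F$ be the face of $G^*$ formed by the triangles and the edges $vu,v'u'$.
In the coordinates $y_v,y_{v'},y_w$, the cone $D_F$ is given by
$0\le y_v,y_{v'}\le y_w$. It is the cone over a square whose corners correspond
to $B_\emptyset$, $B_{\{u\}}$, $B_{\{u,u'\}}$, $B_{\{u'\}}$, in this order. Put
$$a=\e_{c_1}+\e_{c_2}+\e_{c_3}+\e_v+\e_{v'}-\e_w-m\sum_{e\in F}e,
\qquad m\gg0.$$
Every extreme ray of $D$ outside $D_F$ is negative on $a$, so $Y_a$ is a
subcomplex of the square. The values of $\delta_a$ at the four corners are
$2,0,2,0$. By Proposition \ref{facet}, $Y_a$ consists of two opposite corners.
By \eqref{Ishida}, $\Rees(I)$ is not Cohen--Macaulay.
\end{Example}

\end{document}
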